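\documentclass[aps,prd,a4paper,nofootinbib,eqsecnum,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conclusion}{Conclusion}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\md}{\mathrm{d}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Mc}{M_{\mathrm{c}}}
\newcommand{\MD}{M_{\mathrm{D}}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Geometric dragging and dynamic anti-dragging in stationary self-gravitating disks:
the exact rotation curve and the role of the disk width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the splitting of the angular velocity of a stationary disk into geometric dragging and dynamic anti-dragging, known in the first post-Newtonian (1PN) approximation, holds exactly in general relativity. For a barotropic, Rayleigh-stable disk of any mass around a spinless or corotating black hole we prove that the first effect accelerates and the second decelerates the fluid. We bound both effects and give a necessary and sufficient condition for one to prevail. We then prove, at the 1PN order, that the width of a Keplerian disk controls the outcome. If the outer radius is at most three times the inner one, dragging prevails at every point, for every equation of state and mass ratio. Conversely, every sufficiently wide and light polytropic disk with $4/3\le\gamma\le5/3$ has a zone where anti-dragging prevails.
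\end{abstract}

\maketitle

\section{Introduction}

A Newtonian barotropic disk rotates on cylinders, while a relativistic one in general does not. Jaranowski, Mach, Malec and Pir\'og \cite{JMMP} found that a Newtonian rotation curve $\Omega_0(r)$ acquires the 1PN correction $v_1^\phi/c^2$, where
\be
\label{v1}
v_1^\phi=-\frac{A_\phi}{2r\Omega_0}\,\pa_r\Omega_0+2rh_0\,\pa_r\Omega_0 .
\ee
Here $A_\phi$ is the gravitomagnetic potential and $h_0$ the Newtonian specific enthalpy. For a spinless central body and a decreasing $\Omega_0$ they proved that the first term (geometric dragging) is nonnegative and the second (dynamic anti-dragging) is nonpositive. In their numerical Keplerian models the sum was negative somewhere only if the ratio of the inner to the outer radius was below a value between $0.18$ and $0.19$. They left open how these findings relate to the exact theory, and when the second term can exceed the first.

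This paper has two aims. The first is to replace \eqref{v1} and the two sign statements by exact results, valid in arbitrarily strong fields (Theorem~\ref{th:exact}). The second is to prove that the dependence on the width is a general property of the equations (Theorems~\ref{th:narrow} and~\ref{th:wide}).

The 1PN formula has been rederived from relativistic rotation laws by Mach and Malec \cite{MM} and by Knopik, Mach and Malec \cite{KMM}. Kulczycki and Malec \cite{KM} extended it to spinning black holes. Karkowski, Mach, Malec, Pir\'og and Xie \cite{KMMPX} observed numerically that the relative strength of the effects depends on the size of the disk but hardly on its mass. Fully relativistic Keplerian tori were computed in \cite{K18}. To our knowledge the splitting has not been established beyond the 1PN order, and the sign of the sum \eqref{v1} has been studied only numerically. We use the standard theory of circular flows \cite{Bardeen70,Bardeen73,AJS,KEH}. The positivity of frame dragging for stars is due to Hansen and Winicour \cite{HW} and Pareja \cite{Pareja}; we need a simple version of it that includes a horizon.

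Section II lists the equations. In Sec.~III we solve the integrability condition, and in Sec.~IV we prove the exact theorem. Section V recovers \eqref{v1} and collects the facts about Newtonian disks that are needed later. Narrow disks are treated in Sec.~VI and wide ones in Sec.~VII. The last section states what remains open.

\section{Equations}

We put $G=c=1$ until Sec.~V. The spacetime is stationary, axially symmetric and asymptotically flat, with the metric
\be
\md s^2=-N^2\md t^2+\varpi^2(\md\phi-\omega\,\md t)^2+q_{AB}\,\md x^A\md x^B,\qquad A,B=1,2 .
\ee
A slice $\Sigma$ of constant $t$ extends from the bifurcation surface $S$ of a nondegenerate horizon, where $\omega$ equals a constant $\Omega_{\rm H}$, to infinity, where $\omega\to0$. The metric is regular on the axis and at the horizon. Ergoregions are allowed, and $S$ may be absent. We measure the distance from the axis by the scalar
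\be
r:=N\varpi=\sqrt{g_{t\phi}^2-g_{tt}g_{\phi\phi}} .
\ee
In the metric of \cite{JMMP} this is the coordinate radius, up to terms of order $c^{-4}$.

The disk $D$ is a bounded connected region whose closure $\bar D$ meets neither the axis nor the horizon. It is filled with a barotropic perfect fluid of energy density $e$ and pressure $p\ge0$, with $e+p>0$ in $D$ and $p=0$ on $\pa D$. The 4-velocity is $u=u^t(\pa_t+\Omega\pa_\phi)$. We assume that
\be
H:=\exp\int_0^p\frac{\md p'}{e(p')+p'}\ \ge 1
\ee
is finite. For an isentropic fluid $H=1+h$, where $h$ is the specific enthalpy. With $j:=u^tu_\phi$, the Euler equation and the $t\phi$ Einstein equation read \cite{Bardeen70,KEH}
\begin{align}
\label{euler}
\md\ln(H/u^t)&=-j\,\md\Omega,\\
\label{omega}
\nabla\cdot X&=-16\pi(e+p)Nj,\qquad X:=\varpi^2N^{-1}\nabla\omega .
\end{align}
Here $\nabla$ is the covariant derivative of $\Sigma$. Up to a constant factor, $X$ is the extrinsic curvature contracted with $\pa_\phi$, so it is regular at $S$. The Komar angular momentum of the black hole is \cite{Bardeen73}
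\be
J_{\rm H}=-\frac1{16\pi}\oint_S X\cdot\md\mathbf S ,
\ee
with the normal pointing into $\Sigma$.

\section{The integrability condition}

Introduce the energy and the angular momentum per unit rest mass, and their corotating combination:
\be
E:=-Hu_t,\qquad L:=Hu_\phi,\qquad K:=E-\Omega L=H/u^t>0 .
\ee
Since $j=L/K$, Eq.~\eqref{euler} is equivalent to either of
\be
\label{first}
\md K=-L\,\md\Omega,\qquad \md E=\Omega\,\md L .
\ee
As usual, the integrability condition $\md j\wedge\md\Omega=0$ is met by prescribing a rotation law $j(\Omega)$. Then $K$, $L=jK$ and $E$ are functions of $\Omega$ alone.

The form of the metric gives $u_\phi=\varpi^2(\Omega-\omega)u^t$ and $u_t+\omega u_\phi=-N^2u^t$. Substituting $u^t=H/K$, we obtain
\be
\label{two}
KL=H^2\varpi^2(\Omega-\omega),\qquad K(E-\omega L)=H^2N^2 .
\ee
In the product of these relations the metric enters only through $r$ and $\omega$:
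\be
\label{master}
K^2L\,(E-\omega L)=H^4r^2(\Omega-\omega).
\ee
This is the exact counterpart of \eqref{v1}.

We call the disk \emph{admissible} if $L>0$ on $\bar D$ and $L$ is a nonincreasing function of $\Omega$. The second requirement is equivalent to $\md j/\md\Omega\le j^2$. It is a condition of Rayleigh type (cf.~\cite{Seguin}): the angular momentum does not decrease in the direction in which the rotation slows down.

\section{Signs and sizes of the two effects}

\begin{lemma}
\label{lem:omega}
Let $L>0$ on $\bar D$, and let $J_{\rm H}\ge0$ or $\Omega_{\rm H}\ge0$. Then $0<\omega<\Omega$ on $\bar D$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ the function $f=\min(\omega+\epsilon,0)$ vanishes near infinity. Multiply \eqref{omega} by $f$ and integrate by parts over $\Sigma$:
\[
\int_\Sigma\frac{\varpi^2}{N}|\nabla f|^2=16\pi\int_D(e+p)Nj\,f+16\pi J_{\rm H}\min(\Omega_{\rm H}+\epsilon,0)\le0 .
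\]
Thus $f=0$ for every $\epsilon$, that is, $\omega\ge0$. By \eqref{omega}, $\omega$ is a nonconstant supersolution of an equation that is locally uniformly elliptic away from the axis and the horizon. The strong minimum principle \cite{GT} gives $\omega>0$ there. The first relation in \eqref{two} gives $\Omega>\omega$.
\end{proof}

For an admissible disk satisfying the assumptions of the Lemma, $K$, $L$ and $E=K+\Omega L$ are positive. By \eqref{first}, $K$ decreases strictly with $\Omega$ and $E$ does not increase. Therefore both
\be
\mathcal G(\Omega):=K^2LE,\qquad \mathcal R(\Omega):=\sqrt{\mathcal G(\Omega)/\Omega}
\ee
are strictly decreasing. Where necessary, we continue the rotation law to smaller and larger $\Omega$ with constant $L$ and $E$, until $\Omega=0$ and $K=0$, respectively. Then $\mathcal R$ takes all positive values.

We call the inverse function $\Omega_*:=\mathcal R^{-1}$ the \emph{reference rotation curve}. By \eqref{master}, $\Omega_*(r)$ is the angular velocity that a fluid with the same functions $E(\Omega)$ and $L(\Omega)$ has at the radius $r$ if $\omega=0$ and $H=1$.

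\begin{theorem}
\label{th:exact}
Let the disk be admissible, and let $J_{\rm H}\ge0$ or $\Omega_{\rm H}\ge0$. Put $l=L/E$. Then at every point of $\bar D$
\be
\label{exact}
\Omega=\Omega_*\!\left(r\,H^2\sqrt{\frac{1-\omega/\Omega}{1-\omega l}}\,\right).
\ee
Write $\Omega=\Omega_*(r)+\Omega_{\rm dyn}+\Omega_{\rm geo}$, where
\[
\Omega_{\rm dyn}:=\Omega_*(H^2r)-\Omega_*(r),\qquad \Omega_{\rm geo}:=\Omega-\Omega_*(H^2r).
\]
Then
\be
\label{bounds}
0<\Omega_{\rm geo}<\omega,\qquad -(1-H^{-4})\,\Omega_*(r)\le\Omega_{\rm dyn}\le0 ,
\ee
and the last two inequalities are strict where $p>0$. Moreover, $\Omega-\Omega_*(r)$ has the sign of
\be
\label{criterion}
\frac{\omega}{\Omega}-\frac{H^4-1}{H^4-\Omega l} .
\ee
\end{theorem}

\begin{proof}
We have $\Omega l=1-K/E<1$. Hence $0<\omega l<\omega/\Omega<1$ by Lemma~\ref{lem:omega}. Equation \eqref{master} can be written as
\be
\label{R2}
\mathcal R(\Omega)^2=H^4r^2\,\frac{1-\omega/\Omega}{1-\omega l},
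\ee
which is \eqref{exact}.

Put $\hat\Omega=\Omega_*(H^2r)$. The fraction in \eqref{R2} is smaller than one, so $\Omega>\hat\Omega$. Using \eqref{master} again,
\[
H^4r^2(\Omega-\omega)<\mathcal G(\Omega)<\mathcal G(\hat\Omega)=H^4r^2\hat\Omega .
\]
This proves the bounds on $\Omega_{\rm geo}$.

Next, $H\ge1$ implies $\hat\Omega\le\Omega_*(r)$, and therefore
\[
H^4r^2\hat\Omega=\mathcal G(\hat\Omega)\ge\mathcal G(\Omega_*(r))=r^2\Omega_*(r).
\]
Both inequalities are strict if $H>1$. This proves the bounds on $\Omega_{\rm dyn}$.

Finally, $\Omega-\Omega_*(r)$ has the sign of $r^2-\mathcal R(\Omega)^2$. By \eqref{R2} this is the sign of $(H^4-\Omega l)\,\omega/\Omega-(H^4-1)$.
\end{proof}

The theorem needs no smallness of masses, spins or velocities, and no equatorial symmetry. We note three special cases.

i) \emph{Surface layers and dust.} Where $H=1$, the quantity \eqref{criterion} is positive. Dust is thus only dragged, and every gaseous disk has a dragged boundary layer. A point where \eqref{criterion} is negative rotates more slowly than all surface points on the same cylinder $r=\text{const}$. This last statement does not refer to $\Omega_*$.

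ii) \emph{Test fluids.} In a static background $\omega=0$, and \eqref{master} gives $\Omega=\Omega_*(H^2r)$. Such a torus is anti-dragged throughout its interior.

iii) \emph{Keplerian rotation.} Take the law of \cite{MM} in the form $j=\sqrt{M\varrho}/(1-3M/\varrho)$, where $\varrho=(M/\Omega^2)^{1/3}$ and $M$ is a parameter. Then $K=K_0\sqrt{1-3M/\varrho}$ with a constant $K_0$, and $\mathcal R=K_0^2\sqrt{\varrho(\varrho-2M)}$. The law is admissible for $\varrho\ge6M$. For $K_0=1$ the reference curve is that of circular geodesics in the Schwarzschild spacetime.

\section{1PN approximation and Newtonian disks}

Restore $c$ and $G$. To leading order $H=1+h_0/c^2$ and $\omega=A_\phi/(c^2r^2)$, while $l$ is replaced by $l/c^2$. Expanding \eqref{exact}, we find $\Omega=\Omega_*(r)+v_1^\phi/c^2+\mathcal O(c^{-4})$, where
\be
\label{v1B}
v_1^\phi=-2r\,\pa_r\Omega_0\,(B-h_0),\qquad B:=\frac{A_\phi}{4r^2\Omega_0} .
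\ee
This is \eqref{v1}. The additional 1PN terms of \cite{MM,KM} depend on $r$ only, and they belong to the expansion of $\Omega_*(r)$. The quantity \eqref{criterion}, multiplied by $c^2$, tends to $4(B-h_0)$. This gives the following statement, for which the existence of a 1PN expansion is not required.

\begin{conclusion}
Consider exact solutions as in Theorem~\ref{th:exact}, with $c\to\infty$, and a point in each disk. Suppose that at these points $l$ stays bounded, and that $c^2(H-1)$, $c^2\omega$ and $\Omega$ tend to the values of $h_0$, $A_\phi/r^2$ and $\Omega_0>0$ at a point of a Newtonian disk. If $B\ne h_0$ there, then $\Omega-\Omega_*(r)$ has the sign of $B-h_0$ for all large $c$.
\end{conclusion}

The rest of the paper concerns the sign of $B-h_0$. We drop the subscript from $h_0$, $\rho_0$ and $p_0$, use cylindrical coordinates $(r,\phi,z)$, and put $R=|\x|$.

A \emph{Newtonian disk} is a bounded, connected, axially symmetric open set $D$ with inner radius $a:=\inf_Dr>0$ and outer radius $b:=\sup_Dr$. Its density is a nondecreasing function of $h$, positive for $h>0$, and it vanishes outside $D$. The enthalpy is positive in $D$, vanishes on $\pa D$, and satisfies
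\be
\label{bern}
h=V+\frac{G\Mc}{R}-\Phi(r)-C,\qquad V(\x)=G\int\frac{\rho(\x')\,\md^3x'}{|\x-\x'|},\qquad \pa_r\Phi=-r\Omega_0^2 .
\ee
Here $\Mc>0$ is the central mass, $C$ is a constant, and $\Omega_0$ is positive and continuously differentiable on $[a,b]$. The mass of the disk is $\MD$.

The potential $A_\phi$ solves $\Delta A_\phi-2\pa_rA_\phi/r=-16\pi Gr^2\rho\,\Omega_0$, which is a Poisson equation for $A_\phi\cos\phi/r$ \cite{JMMP}. At a point $\x$ with $\phi=0$ it gives
\be
\label{B}
B(\x)=G\int\frac{\theta\cos\phi'}{|\x-\x'|}\,\rho(\x')\,\md^3x',\qquad \theta:=\frac{r'\Omega_0(r')}{r\,\Omega_0(r)} .
\ee

We need Lichtenstein's symmetry theorem \cite{Lichtenstein} in the presence of a point mass. We include the moving plane argument, whose use for these disks was suggested in \cite{KMMPX}.

\begin{lemma}
\label{lem:sym}
In a Newtonian disk $\rho(r,z')\ge\rho(r,z)$ whenever $|z'|<|z|$.
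\end{lemma}

\begin{proof}
Let $\x^\mu$ be the mirror image of $\x$ in the plane $z=\mu>0$. Call $\mu$ good if $\rho(\x^\mu)\ge\rho(\x)$ for almost all $\x$ above that plane. Large $\mu$ are good, and the good values form a closed subset of $(0,\infty)$.

If $\mu$ is good, then $V(\x^\mu)\ge V(\x)$ above the plane. Put $\Psi=V+G\Mc/R$. Since $V\in C^1$, the quotient $[\Psi(\x^\mu)-\Psi(\x)]/(z-\mu)$ is continuous in $(\x,\mu)$ for $\x\in\bar D$ and $z\ge\mu$. For good $\mu$ it is strictly positive, because $\Mc>0$.

Suppose that all $\mu\ge\mu_1>0$ are good. By compactness the quotient is positive for all $\mu>\mu_1-\epsilon$, with some $\epsilon>0$. Take such a $\mu$ and a point $\x\in D$ above the plane. Along the vertical segment from $\x$ to $\x^\mu$ the right-hand side of \eqref{bern} is at least $h(\x)>0$. The segment therefore cannot meet $\pa D$. Hence $\x^\mu\in D$ and $\rho(\x^\mu)\ge\rho(\x)$.

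It follows that all $\mu>0$ are good and that the inequality holds pointwise. The same argument applies after $z\to-z$.
\end{proof}

Consequently $\rho$ and $V$ are even in $z$ and nonincreasing in $|z|$. The disk contains the equatorial annulus $a<r<b$, and $h(a,0)=h(b,0)=0$.

We write $\langle\cdot\rangle$ for the average over the azimuth, and put
\[
d=\sqrt{1+k^2-2k\cos\phi},\qquad \Lambda(k)=\langle 1/d\rangle,\qquad c_m=4^{-m}\binom{2m}{m}.
\]
Expanding $1/d=(1-ke^{i\phi})^{-1/2}(1-ke^{-i\phi})^{-1/2}$ for $k<1$, we get
\be
\label{series}
\Lambda(k)=\sum_{m\ge0}c_m^2k^{2m},\qquad \Big\langle\frac{\cos\phi}{d}\Big\rangle=\sum_{m\ge0}c_mc_{m+1}k^{2m+1}.
\ee
For $k>1$ one has $\Lambda(k)=\Lambda(1/k)/k$.

\section{Narrow disks}

\begin{theorem}
\label{th:narrow}
Consider a Newtonian disk in which $r^3\Omega_0^2$ is nondecreasing. Suppose that either
\begin{enumerate}
\item[(a)] $r\Omega_0$ is nonincreasing and $b\le3a$, or
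\item[(b)] $\Omega_0$ is nonincreasing and $b\le2a$.
\end{enumerate}
Then $B>h$ on $\bar D$, and so $v_1^\phi>0$ wherever $\pa_r\Omega_0<0$. In particular, every Keplerian disk with $b\le3a$ is dragged forward at all of its points.
\end{theorem}

The proof reduces the problem to an inequality for two coplanar rings. For $0\le\alpha\le1$ and $0<k<1$ define, using \eqref{series},
\be
\label{f}
f_\alpha(k):=\Big\langle\frac{1-k^\alpha\cos\phi}{d}\Big\rangle
=1-\sum_{m\ge0}c_{m+1}k^{2m+1}\left(c_mk^\alpha-c_{m+1}k\right).
\ee
Every term of the sum is positive, so each truncation is an upper bound for $f_\alpha$.

\begin{lemma}
\label{lem:rings}
Let $\lambda,\tau\ge0$, $\lambda+\tau=1$ and $0<k<1$. Then
\begin{align}
\label{i1}
k^{s}(1+\lambda)^\tau f_1(k)&<1\quad\text{for } s=\lambda \text{ and for } s=\tau,\\
\label{i2}
k^\tau(1+2\lambda)^\tau f_{1/2}(k)&<1\quad\text{if } k\ge1/3,\\
\label{i3}
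k^\lambda(1+2\lambda)^\tau f_0(k)&<1 .
\end{align}
\end{lemma}

\begin{proof}
\emph{Inequality \eqref{i1}.} We have $f_1<1-k^2/4$ and $\lambda\tau=s(1-s)$. The logarithm of the left-hand side is therefore less than
\[
s(k-1)+s(1-s)-k^2/4=-(s-k/2)^2 .
\]

\emph{Inequality \eqref{i2}.} The tangent to the logarithm at $5/3$ gives $\ln y\le0.6y-0.489$. Take $y=k(1+2\lambda)=k(3-2\tau)$ and maximize the resulting quadratic in $\tau$:
\be
\label{sigma}
\tau\ln[k(1+2\lambda)]\le\sigma(k):=\frac{(1.8k-0.489)^2}{4.8k} .
\ee
The function $\sigma$ increases for $k\ge1/3$ and is convex in $x=\sqrt k$. Also $\sigma(4/9)<0.046$ and $\sigma(1)<0.359$. We must show that $\sigma<-\ln f_{1/2}$.

For $1/3\le k\le4/9$ the first term of the sum in \eqref{f} suffices, since $-\ln f_{1/2}\ge k^{3/2}/2-k^2/4>0.068$. For $2/3\le x\le1$ we keep three terms:
\[
f_{1/2}\le P(x):=1-\frac{x^3}2+\frac{x^4}4-\frac{3x^7}{16}+\frac{9x^8}{64}-\frac{15x^{11}}{128}+\frac{25x^{12}}{256} .
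\]
Here $P''=-(1-x)(3x+\frac{63}8x^5+\frac{825}{64}x^9)\le0$, so $-\ln P$ is convex. We have $P(0.9)=0.76118\ldots$ and $P'(0.9)=-0.72715\ldots$. The tangent to $-\ln P$ at $x=0.9$ thus exceeds $0.049$ at $x=2/3$ and $0.368$ at $x=1$. It lies above the convex function $\sigma(x^2)$ at both ends of the interval, and hence on all of it.

\emph{Inequality \eqref{i3}.} For $\alpha=0$ the terms $m=1,2$ in \eqref{f} add up to at least $k^3(\frac3{16}-\frac9{64}k+\frac5{256}k^2)>k^3/16$. Put $\zeta=0.36$. Then
\[
f_0\le1-\frac k2+\frac{k^2}4-\frac{k^3}{16}<1-\zeta k+\frac{\zeta^2k^2}2-\frac{\zeta^3k^3}6\le e^{-\zeta k},
\]
because the two cubics differ by $k(0.14-0.1852k+0.054724k^2)>0$. Let $T(\lambda)=(1-\lambda)\ln(1+2\lambda)$. By \eqref{sigma} with $k=1$ we have $T<\zeta$. It remains to show that
\[
T(\lambda)+\lambda\ln k-\zeta k\le0 .
\]
This is clear for $\lambda=0$. If $\lambda\ge\zeta$, the expression increases with $k$ and is at most $T-\zeta$. If $0<\lambda<\zeta$, its maximum over $k$ is
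\[
T+\lambda\ln(\lambda/\zeta)-\lambda\le\lambda\,[\,T/\lambda+\lambda/\zeta-2\,].
\]
The function $T/\lambda=(1-\lambda)\int_0^2\md s/(1+s\lambda)$ is a product of positive, decreasing, convex functions. The bracket is therefore convex. It vanishes as $\lambda\to0$ and is negative at $\lambda=\zeta$, so it is negative in between.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:narrow}]
Fix $\x\in\bar D$ with $\phi=0$. Define $\lambda$ and $\tau=1-\lambda$ by $1/r=\lambda/a+\tau/b$.

\emph{Removing the central mass.} The derivative of $G\Mc/r-\Phi(r)$ with respect to $1/r$ is $G\Mc-r^3\Omega_0^2$. By assumption this function is therefore convex in $1/r$. Since $h(a,0)=h(b,0)=0$ and $R\ge r$, Eq.~\eqref{bern} gives
\[
h(\x)\le V(\x)-\lambda V(\x_a)-\tau V(\x_b),
\]
where $\x_a$ and $\x_b$ are points of the inner and outer equators. Together with \eqref{B} this yields
\be
\label{kernel}
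B-h\ge G\int\rho(\x')\left[\frac{\lambda}{|\x_a-\x'|}+\frac{\tau}{|\x_b-\x'|}-\frac{1-\theta\cos\phi'}{|\x-\x'|}\right]\md^3x' .
\ee
By Lemma~\ref{lem:sym}, $\rho$ is a superposition of uniform cylindrical shells $\{r'=\text{const},\ |z'|<Z\}$ with nonnegative weights. It is enough to show that the bracket has a positive integral over each shell with $a<r'<b$ and $r'\ne r$.

Let $k=\min(r,r')/\max(r,r')$. The assumptions on $\Omega_0$ imply $\theta\ge k^\alpha$, where
\[
\alpha=\tfrac12\ \text{ in case (a) with } r'>r,\qquad \alpha=0\ \text{ in case (a) with } r'<r,\qquad \alpha=1\ \text{ in case (b)}.
\]
The average of $\cos\phi'/|\x-\x'|$ is positive, so replacing $\theta$ by $k^\alpha$ can only lower the integral.

\emph{Removing the thickness.} Let $s$, $s_a$ and $s_b$ be the horizontal distances from $\x'$ to $\x$, $\x_a$ and $\x_b$. They depend on $\phi'$. We have
\[
\int_{-Z}^Z\frac{\md z'}{\sqrt{s^2+(z-z')^2}}\le2\arsinh\frac Zs ,
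\]
with equality for $z=0$. The weight $1-k^\alpha\cos\phi'$ is nonnegative and has mean one. As $\arsinh$ is concave on the positive axis, Jensen's inequality gives
\be
\label{J1}
\Big\langle(1-k^\alpha\cos\phi')\arsinh\frac Zs\Big\rangle\le\arsinh\frac{Zf_\alpha(k)}{\max(r,r')} .
\ee
On the other hand, $\arsinh(Z/s)$ is a convex function of $\ln s$. The mean values are $\langle\ln s_a\rangle=\ln r'$ and $\langle\ln s_b\rangle=\ln b$. A second use of Jensen's inequality gives
\be
\label{J2}
\Big\langle\lambda\arsinh\frac Z{s_a}+\tau\arsinh\frac Z{s_b}\Big\rangle\ge\arsinh\frac{Z}{r'^{\lambda}b^\tau} .
\ee
The integral over the shell is thus positive for every $Z>0$, provided that $f_\alpha(k)\,r'^\lambda b^\tau<\max(r,r')$.

This condition reads $k^\tau(b/r)^\tau f_\alpha<1$ for $r'>r$, and $k^\lambda(b/r)^\tau f_\alpha<1$ for $r'<r$. Since $b/r=1+\lambda(b/a-1)$ and $k\ge a/b$, it follows from Lemma~\ref{lem:rings}.
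\end{proof}

The Keplerian slope is the steepest one for which such a theorem can hold. Let $G=\Mc=1$, $\Omega_0=r^{-q}$ with $q>3/2$, and $\rho=\epsilon h^n$ with $n\ge1$. The function $h_{\rm t}=1/R-\Phi-C$ has a critical point at $(r,z)=(1,0)$ with Hessian $\mathrm{diag}(3-2q,-1)$, which is a nondegenerate maximum. Take an arbitrarily slender solid torus $\mathcal T$ around this circle, and choose $C$ so that $h_{\rm t}>0$ on the circle and $h_{\rm t}<0$ on $\pa\mathcal T$. For small $\epsilon$ the map
\[
V\mapsto\epsilon\int_{\mathcal T}\frac{(h_{\rm t}+V)_+^n(\x')}{|\x-\x'|}\,\md^3x'
\]
is a contraction of the unit ball of continuous axially symmetric functions on $\mathcal T$. Its fixed point is $\mathcal O(\epsilon)$ in $C^1$, so $\{h_{\rm t}+V>0\}\subset\mathcal T$ is a Newtonian disk. On the central circle $B=\mathcal O(\epsilon)$, whereas $h$ stays bounded away from zero. For every $q>3/2$ there are therefore arbitrarily narrow disks with an anti-dragged core.

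\section{Wide Keplerian disks}

\begin{theorem}
\label{th:wide}
There are constants $\mu_0>0$ and $\beta<\infty$ with the following property. Let a Newtonian disk have $\Omega_0=wr^{-3/2}$ and $p\propto\rho^\gamma$, with $4/3\le\gamma\le5/3$. If $\MD\le\mu_0\Mc$ and $b\ge\beta a$, then $h>B$, and hence $v_1^\phi<0$, at some point of its equatorial plane.
\end{theorem}

We argue by contradiction. If dragging prevails everywhere, one virial identity forces a dense ring to form near the inner edge. A second virial identity shows that this ring cannot be in equilibrium when the gas extends far beyond it.

Put $n=1/(\gamma-1)\in[3/2,3]$, so that $\rho h=(n+1)p$. Define the measure $\md\nu=\rho\,\md^3x/R$ and $F(t)=\nu(\{R<t\})$. Choose units in which
\be
\label{units}
G=a=1,\qquad\int R^{-5/4}\,\md\nu=1 .
\ee
With $\delta:=w^2-\Mc$, Eq.~\eqref{bern} becomes
\be
h=V-W-C,\qquad W=\frac\delta r+\Mc\Big(\frac1r-\frac1R\Big).
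\ee
We put $Q:=V(\mathbf 0)-C$ and note that $V(\mathbf 0)=F(\infty)$. On the equatorial plane, for $1\le r\le b$,
\be
\label{equator}
h(r,0)=V(r,0)-V(\mathbf 0)+Q-\delta/r .
\ee
The symbol $\lesssim$ means inequality up to an absolute constant. We first collect four facts.

i) \emph{The inner edge.} The potential $V$ is harmonic for $r<1$, and $\pa_z^2V\le0$ at $z=0$. Thus $V(r,0)$ is subharmonic in the plane for $r<1$, and $V(1,0)\ge V(\mathbf 0)$. Since $h(1,0)=0$,
\be
\label{deltaQ}
\delta\ge Q .
\ee

ii) \emph{Light disks are thin.} Fix $0<\epsilon\le1$. If $D$ is not contained in the wedge $|z|<\epsilon r$, it contains a point $(r,\epsilon r)$. The function $C+\delta/r$ equals $V>0$ at both edges, so it is positive between them. Hence $h>0$ at that point implies
\[
\frac{\Mc}{r}\Big(1-\frac1{\sqrt{1+\epsilon^2}}\Big)<V(r,\epsilon r).
\]
The right-hand side does not exceed the mean of $V$ over the cylindrical shell of radius $r$ with $0<z<\epsilon r$. A uniform shell has a bounded potential, so this mean is at most $\MD/r$ times a constant depending only on $\epsilon$. For sufficiently small $\mu_0=\mu_0(\epsilon)$, the disk therefore lies in the wedge.

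iii) \emph{Kernels.} Write $\x=R\e$, $\x'=R'\e'$ and $k=R/R'$. Let a bar denote the average over the azimuth of $\x'$ and the sign of $z'$, and put $\mathcal P=(1-k^2)\,\overline{|\e'-k\e|^{-3}}$. The dipole terms average out, so
\be
\label{far}
\Big|\,\overline{|\e'-k\e|^{-1}}-1\Big|+|\mathcal P-1|\lesssim k^2\qquad(k\le1/2).
\ee
If both points lie in the wedge, with latitudes $\psi$, $\psi'$ and relative azimuth $\phi$, then for all $k>0$
\be
\label{near}
|\e'-k\e|^2\ge(1-k)^2+2k\cos\psi\cos\psi'\,(1-\cos\phi)\ge\frac{d^2}{1+\epsilon^2} .
\ee
For $k<1$ one has $\langle d^{-2s}\rangle={}_2F_1(s,s;1;k^2)$. Euler's transformation gives $(1-k^2)^2\langle d^{-3}\rangle=\langle d\rangle$, and $\langle d\rangle\le\langle d^2\rangle^{1/2}\le1+k^2/2$. With $x=k^{1/4}$, the inequality of arithmetic and geometric means gives
\[
\frac{1-k^{9/4}}{1-k^2}=1+\frac{x^8}{1+x+\dots+x^7}\le1+\frac{x^5}7 .
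\]
Therefore $(1-k^{9/4})\mathcal P\le(1+\epsilon^2)^{3/2}(1+\frac57k^{5/4})$. We use \eqref{far} for small $k$ and this bound for the remaining $k$. It follows that, for a sufficiently small absolute constant $\epsilon$,
\be
\label{gap}
(1-k^{9/4})\,\mathcal P\le1+\tfrac67k^{5/4}\qquad(0<k<1).
\ee
This fixes $\epsilon$, and with it $\mu_0$.

iv) \emph{Virial identities.} Let $\chi=R^{-\kappa}$ for $R<s\le\infty$ and $\chi=0$ otherwise. Multiply $\nabla p=\rho\nabla(V-W)$ by $\chi\x$ and integrate over $R<s$. Use $\x\cdot\nabla W=-W$ and
\[
2\,\x\cdot\nabla\frac1{|\x-\x'|}=-\frac1{|\x-\x'|}+\frac{R'^2-R^2}{|\x-\x'|^3},
\]
and substitute $\rho V=(n+1)p+\rho(W+C)$. Symmetrizing the double integral, we obtain
\be
\label{virial}
C\int\chi\rho+2s^{1-\kappa}\oint_{R=s}p\,\md S=(5-n-2\kappa)\int\chi p+\int\chi\rho W
+\iint_{R<R'}(\chi-\chi')\,R\,\mathcal P\,\md\nu\,\md\nu' .
\ee
Here $\chi'=\chi(R')$, and the surface term is absent for $s=\infty$.

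\begin{proof}[Proof of Theorem~\ref{th:wide}]
Suppose that $b\ge2$ and that $h\le B$ on the equatorial plane. We show that $b$ is bounded by an absolute constant.

\emph{Step 1: $Q$ and $\delta$ are bounded.} By \eqref{equator} and $0\le h\le B$,
\[
|Q-\delta/r|\le|V(r,0)-V(\mathbf 0)|+B(r,0).
\]
Integrate over $1<r<2$. The left-hand side becomes a norm of $(Q,\delta)$. On the right, matter at $R'\ge4$ contributes $\mathcal O(R'^{-2})\,\md\nu'$ to the first term, by \eqref{far}. It contributes $\mathcal O(R'^{-3/2})\,\md\nu'$ to the second, by \eqref{B} with $\theta=\sqrt{r/r'}$. Matter at $1\le R'\le4$ contributes $\mathcal O(1)\,\md\nu'$, because $\theta\le\sqrt2$ and a uniform annulus has a bounded potential. In view of \eqref{units},
\be
\label{step1}
|Q|+|\delta|\lesssim1 .
\ee

\emph{Step 2: $F$ grows slowly.} Take $\kappa=9/4$ and $s=\infty$, so that $\int\chi\rho=1$. Multiply $\pa_zp=\rho\,\pa_zV-\Mc\rho z/R^3$ by $\chi z$ and integrate. We have $z\pa_zV\le0$ and $\pa_z(\chi z)\le\chi$, and in the wedge $1/r-1/R\le z^2/R^3$. Hence
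\[
\Mc\int\chi\rho\Big(\frac1r-\frac1R\Big)\le\Mc\int\chi\rho\,\frac{z^2}{R^3}\le\int\chi p .
\]
Since $5-n-2\kappa\le-1$, Eqs.~\eqref{virial} and \eqref{gap} give
\[
C\le|\delta|+\iint_{R<R'}R^{-5/4}\big(1+\tfrac67k^{5/4}\big)\,\md\nu\,\md\nu' .
\]
By \eqref{units}, the same double integral with $1$ in place of $6/7$ equals $V(\mathbf 0)$. Subtracting, we get
\[
\frac17\int_1^\infty t^{-5/4}F(t)\,\md F(t)\le Q+|\delta|\lesssim1 .
\]
The integral is at least $t^{-5/4}F(t)^2/2$ for each $t$. Thus
\be
\label{growth}
F(t)\lesssim t^{5/8} .
\ee
In particular $\int_{R>t}R^{-5/4}\md\nu\lesssim t^{-5/8}$. By \eqref{units} there is an absolute constant $t_0$ such that
\be
\label{t0}
F(t_0)\ge1/2 .
\ee

\emph{Step 3: a lower bound for $Q$.} We claim that for any $t_2>1$ and $\eta>0$,
\be
\label{step3}
Q\ge F(t_2)-\eta
\ee
once $b$ exceeds a number depending only on $t_2$ and $\eta$.

For equatorial $\e$, the average of $|\e'-k\e|^{-1}$ is an even convex function of $\cos\psi'$, so it is at most $\Lambda(k)$. Hence $h\ge0$ and \eqref{equator} imply
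\[
Q+\frac{|\delta|}r\ge\int[1-\Lambda(r/R')]\,\md\nu'\qquad(1<r<b).
\]
Integrate this against $\frac34y^{3/4}r^{-7/4}\md r$ over $y<r<b$, where $y>t_2$. The right-hand side is at most $F(\infty)=F(2b)\lesssim b^{5/8}$ for all $r$, so we can extend the integration to infinity with a small error:
\be
\label{QY}
Q\ge\int Y(R'/y)\,\md\nu'-\mathcal O\big(y^{-1}+y^{3/4}b^{-1/8}\big),\qquad
Y(t):=\tfrac34t^{-3/4}\int_{1/t}^\infty[1-\Lambda(k)]\,k^{-7/4}\,\md k .
\ee
The function $1-\Lambda$ changes sign once, from negative to positive. By \eqref{series} and $c_m^2<1/(\pi m)$,
\[
\int_0^\infty[1-\Lambda(k)]\,k^{-7/4}\md k=\frac43-\frac47-\sum_{m\ge1}\Big(\frac{c_m^2}{2m-\frac34}+\frac{c_m^2}{2m+\frac74}\Big)
>\frac{16}{21}-\frac{1.3}{\pi}\cdot\frac{\pi^2}6>0 .
\]
Therefore $Y>0$ everywhere. Also $Y(t)\ge1-\Lambda(1/t)$ for $t<1$, so the integral in \eqref{QY} is at least $[1-\Lambda(y/t_2)]F(t_2)$. Choosing first $y$ and then $b$ large, and using \eqref{growth}, we obtain \eqref{step3}.

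\emph{Step 4: the contradiction.} Let $0<\eta<1/4$ and $t_1=t_0e^{1/\eta}$. By \eqref{growth} we can choose $t_2\ge2t_1$, depending only on $\eta$, such that
\be
\label{tail}
t_1^2\int_{R'>t_2}R'^{-2}\,\md\nu'\le\eta .
\ee
Suppose that $b>t_2$ is so large that \eqref{step3} holds. Then \eqref{deltaQ}, \eqref{step1} and \eqref{t0} give
\be
\label{Fb}
F(t_2)\lesssim1,\qquad\delta\ge Q\ge1/4 .
\ee
In particular $W\ge\delta/r>0$.

We look for a sphere on which the pressure is small. Let $\hat h(s)$ be the maximum of $h$ on $\bar D\cap\{R=s\}$. Since $h\le Q+V-V(\mathbf 0)$, Eqs.~\eqref{far}, \eqref{near} and \eqref{tail} give
\[
\hat h(s)\lesssim1+\int_{R'<t_2}\Lambda(s/R')\,\md\nu'\qquad(t_0\le s\le t_1).
\]
The function $\Lambda$ is bounded apart from a logarithmic singularity at $1$. Thus $\int_{t_0}^{t_1}\hat h\,\md s/s\lesssim1/\eta$. Further, $\oint_{R=s}p\,\md S\le\hat h(s)\,sF'(s)$. The Cauchy--Schwarz inequality yields
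\[
\int_{t_0}^{t_1}\Big(\oint_{R=s}p\,\md S\Big)^{1/2}\frac{\md s}s\le\Big(F(t_1)\int_{t_0}^{t_1}\hat h\,\frac{\md s}s\Big)^{1/2}\lesssim\eta^{-1/2} .
\]
Since $\ln(t_1/t_0)=1/\eta$, there is an $s\in[t_0,t_1]$ with $\oint_{R=s}p\,\md S\lesssim\eta$.

Apply \eqref{virial} with this $s$ and $\kappa=1$, so that $\int\chi\rho=F(s)$. The coefficient $5-n-2\kappa=3-n$ is nonnegative. The double integral has a nonnegative integrand, and we keep only its part with $R<s$ and $R'>t_2$. By \eqref{far} and \eqref{tail}, this part is at least $F(s)[V(\mathbf 0)-F(t_2)-\mathcal O(\eta)]$. Hence
\[
\delta\int_{R<s}\frac{\md\nu}r\le2\oint_{R=s}p\,\md S+F(s)\big[F(t_2)-Q+\mathcal O(\eta)\big]\lesssim\eta ,
\]
where we used \eqref{step3} and \eqref{Fb}. By \eqref{t0} and \eqref{Fb}, the left-hand side is at least $1/(8t_0)$. This is impossible if $\eta$ is a sufficiently small absolute constant.
\end{proof}

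\section{Summary}

Geometric dragging and dynamic anti-dragging are exact features of relativistic barotropic disks. Each acts by rescaling the radius at which the reference rotation curve is evaluated. The enthalpy stretches this radius by the factor $H^2$, and frame dragging shrinks it by the factor $[(1-\omega/\Omega)/(1-\omega l)]^{1/2}$. The signs found in \cite{JMMP} persist for admissible disks of any mass and compactness around spinless or corotating black holes. The two effects obey the bounds \eqref{bounds}, and \eqref{criterion} decides between them.

At the 1PN order, dragging prevails throughout every Keplerian disk with $r_{\rm in}/r_{\rm out}\ge1/3$, whatever its mass, thickness and equation of state. No condition on the width can ensure this for a steeper power law. In the opposite regime, every sufficiently wide and light Keplerian polytrope with $4/3\le\gamma\le5/3$ has an anti-dragged zone. Both statements carry over to exact solutions that approach a Newtonian disk in the sense of Sec.~V.

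Some questions remain. The three theorems describe any solution that satisfies their assumptions; for the existence of Keplerian disks we rely on the numerical work \cite{JMMP,KMMPX,K18}. We do not claim that the ratio $1/3$ is optimal, and the models of \cite{JMMP} place the transition between $0.18$ and $0.19$. We have not evaluated the constants of Theorem~\ref{th:wide}. The results of \cite{KMMPX} suggest that its restriction to light disks is unnecessary, but removing it would require a substitute for \eqref{gap} in thick disks.

\end{document}
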